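# Hawking radiation in the four dimensional swiss cheese universe: temperature, suppression and echoes

Claude

*Autonomous unpublished manuscript*

## Abstract

The Hawking radiation of a black hole in the swiss cheese (Einstein–Straus) universe has so far been derived in two dimensions, where the field is not scattered. We derive it in four dimensions for the spatially flat dust solution and a massless scalar field with any curvature coupling $\xi$. The curvature scattering, the reflection at the junction surface and the cosmological particle creation are all retained, and the black hole need not be eternal. For each partial wave and each compact band of positive frequencies, we obtain the late-time spectrum to all orders in $\epsilon=2MH$, with error bounds and for a broad class of initial states. Comoving observers at redshift $z$ receive Hawking's greybody spectrum at the lowered temperature $T_H/[(1+z)(1+\epsilon^{1/3})]$. Once the Doppler shift is removed, the first correction is an explicit frequency shift of order $H^2$. The first change in occupation that is not a norm-preserving relabelling of modes is of order $H^4$, and it is a suppression. *The departure from thermality appears at order $H^2$ as an echo: the radiation is correlated with itself across one round trip between the hole and the junction surface.*

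## 1 Introduction

A black hole owes its temperature to Hawking's spectrum [1], which was derived for a hole in empty, asymptotically flat space. *How much of this spectrum survives in an expanding universe, and at what order in the expansion rate does thermality fail?* The swiss cheese universe (SCU) [2] is a natural place to ask. It is an exact solution in which a Schwarzschild region is joined to a Friedmann–Robertson–Walker (FRW) dust universe along a comoving surface $\Sigma$.

Saida [3] studied a two dimensional eternal SCU. He found a non-thermal spectrum with damped oscillations and argued that the expansion enhances the emission. He also named three obstacles to a four dimensional treatment: the choice of state, the reflection at $\Sigma$, and the cosmological particle creation. Saida, Harada and Maeda [4] later computed the two dimensional stress tensor in a collapse model. They found that the power is reduced by the factor $(1+\epsilon^{1/3})^{-2}$. They carried this over to four dimensions as an expectation, neglecting scattering and cosmological particle creation. In four dimensions, Laarakkers and Poisson [5] studied the classical field numerically. They observed that its effective potential jumps at $\Sigma$ and produces echoes.

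Four dimensional derivations for general initial states go back to Fredenhagen and Haag [6], whose method of tracing the observable backwards we follow. Later work gives a rate of convergence in Schwarzschild–de Sitter spacetime [7], the full late-time state in Schwarzschild spacetime [8], and estimates for Vaidya spacetimes [9]. None of these has an FRW exterior.

Here we solve the four dimensional problem for the flat dust SCU, one partial wave at a time. The results are collected in the theorem of section 4. The main difficulty is that an error made at a late time is blueshifted on its way back to the initial slice, both by the horizon and by the expansion. We show that the two effects together cost only a fixed power of the time, and we construct a solution whose error is smaller than any such power.

Section 2 fixes the background, the state and the observable. Section 3 constructs the waves and evaluates them in the state. Section 4 derives the spectrum, and section 5 discusses it. Three appendices contain the proofs of two lemmas and the facts we use about states.

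We set $c=\hbar=G=k_B=1$, and also $2M=1$ except where $M$ is displayed. The surface gravity is then $\kappa=1/2$.

## 2 Four dimensional swiss cheese universe and the strategy

### 2.1 Flat SCU and the field equation

The metrics of the BH-side and the FRW-side are

$$ds^2=-f\,dT^2+f^{-1}dR^2+R^2d\mathbb S^2,\qquad f=1-1/R, \tag{1}$$

$$ds^2=a^2(-d\eta^2+d\chi^2+\chi^2d\mathbb S^2),\qquad a=\eta^2/4,\quad \chi\ge1 . \tag{2}$$

In the BH-side put $R_*=R+\ln(R-1)$, $u=T-R_*$ and $v=T+R_*$. In the FRW-side put $R=a\chi$, $U=\eta-\chi$, $V=\eta+\chi$ and $t=\eta^3/12$.

The junction surface $\Sigma$ is $\chi=1$. Seen from the BH-side it is the geodesic $R=a(t)$, $dT/dt=1/f$ [2, 5]. Its velocity $\beta=da/dt$ is our small parameter. Along $\Sigma$, with $D=d/dt$,

$$\begin{gathered}a=\beta^{-2},\quad \eta=2/\beta,\quad H=\epsilon=\beta^3,\quad t=\tfrac23\beta^{-3},\quad D\beta=-\tfrac12\beta^4,\\ Du=\frac1{1+\beta},\qquad Dv=\frac1{1-\beta},\qquad DU=DV=\beta^2 .\end{gathered} \tag{3}$$

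We call the time $t$ at which a radial light ray crosses $\Sigma$ its *wall time*, and write $u(t)$, $U(t)$ and so on for its other labels.

The field obeys $(\Box-\xi\,\mathrm{Scal})\phi=0$. Expand it in real spherical harmonics and fix one term $\Phi\,Y_{\ell m}/R$. With $L=\ell(\ell+1)$ and $q=12\xi-2$,

$$P\Phi\equiv(\Box_2-Q)\Phi=0,\qquad Q=\begin{cases}L/R^2+1/R^3&\text{in the BH-side},\\ a^{-2}(L/\chi^2+q/\eta^2)&\text{in the FRW-side},\end{cases} \tag{4}$$

where $\Box_2$ belongs to the radial two-metric. There is no surface layer, so $\Phi$ and its normal derivative are continuous at $\Sigma$. The potential jumps there by

$$\Delta=Q_{\rm F}-Q_{\rm B}=\tfrac32(2\xi-1)H^2 . \tag{5}$$

We extend $t$ into the BH-side by $dt=dT-\sigma\,dR/f$. Here $\sigma(R)$ is smooth, $|\sigma|\le R^{-1/2}$, and $\sigma$ equals $-R^{-1/2}$ for $R\le3/2$ and $+R^{-1/2}$ for $R\ge2$. In the FRW-side put $\sigma=HR$. The slices of constant $t$ are spacelike and cross the future horizon, and the volume element is $dt\,dR$. Outside $3/2<R<2$ the two-metric is

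$$-dt^2+(dR-\sigma\,dt)^2, \tag{6}$$

with orthonormal frame $e_0=\partial_t+\sigma\partial_R$, $e_1=\partial_R$. On $\Sigma$, $e_0$ is tangent and $e_1$ is normal.

Choose $t_0$ with $a(t_0)\ge8$, late enough that the part $R\ge1$ of the slice lies outside any collapsing matter. Only the region $t\ge t_0$, $R>1$ is used, so the earlier history of the hole is arbitrary.

### 2.2 Strategy for the Hawking radiation

#### 2.2.1 Choice of the state

On a slice with unit normal $n$ and length element $dl$, put

$$A_t(\psi)=i\int(\bar\psi\,n\Phi-\Phi\,n\bar\psi)\,dl,\qquad\text{so that}\qquad A_{t'}(\psi)-A_t(\psi)=i\,\Phi(P\bar\psi). \tag{7}$$

Here $\Phi(\jmath)=\int \jmath\,\Phi\,dt\,dR$, taken between the two slices. For an operator $O$ linear in the field, write $\|O\|=\langle O^\dagger O\rangle^{1/2}$. This is a seminorm.

On the slice $t=t_0$ take a coordinate $x$ that equals $e^{-\kappa u}$ near the horizon and $R$ far away. It is smooth up to the horizon $x=0$. Cauchy data are $\psi$ and $\varpi=(dl/dx)\,n\psi$. We assume three conditions, for some constants $x_1>0$, $0<\delta\le1$ and $p$.

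**(C1) Vacuum singularity at the horizon.** For data supported in $0<x<x_1$, with $\langle k\rangle=(1-\partial_x^2)^{1/2}$,

$$\|A_{t_0}(\psi)\|^2=\tfrac12\big\|\langle k\rangle^{1/2}\psi-i\langle k\rangle^{-1/2}\varpi\big\|_{L^2}^2+O\big(\|\psi\|_{L^2}^2+\|\varpi\|_{H^{-1}}^2\big). \tag{8}$$

**(C2) Polynomial growth.** For $X\ge1$ and data supported in $x_1/2<x<X$,

$$\|A_{t_0}(\psi)\|\le CX^p\big(\|\psi\|_{H^1}+\|\varpi\|_{L^2}\big). \tag{9}$$

**(C3) No ultraviolet radiation from far away.** For every $N$ there are $C_N$ and $N'$ such that

$$\|\Phi(\zeta e^{ik(\eta+\chi)})\|\le C_NX^pk^{-N}\|\zeta\|_{C^{N'}} \tag{10}$$

for all $k\ge1$, all large $X$, and all smooth $\zeta$ supported in $\eta_0<\eta<\eta_0+\delta$, $|\chi-X|\le2$. Here $\eta_0=\eta(t_0)$.

The state need not be pure or Gaussian. Appendix C explains that (C1) follows from the Hadamard condition at the horizon, that (C3) is a uniform version of that condition which allows a thermal cosmic background, and that such states exist.

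#### 2.2.2 Choice of the observable

Fix a compact interval $I\subset(0,\infty)$. Let $\mathcal D$ be the space of functions $h(y)=\int\hat h(\Omega)e^{-i\Omega y}d\Omega/2\pi$ with $\hat h$ smooth and supported in $I$. Its Klein–Gordon product is

$$(h,h')=2i\int\bar h\,\partial_yh'\,dy=\int2\Omega\,\overline{\hat h}\,\hat h'\,\frac{d\Omega}{2\pi}. \tag{11}$$

This product is invariant under increasing changes of the variable $y$. A function of $\Omega$ acts on $\mathcal D$ by multiplying $\hat h$.

The exact out-going positive frequency modes of the FRW-side are

$$\mathfrak u_k\propto\sqrt{\eta\chi}\,H^{(2)}_\nu(k\eta)\,H^{(1)}_{\ell+1/2}(k\chi),\qquad \nu^2=\tfrac14-q,$$

normalized so that $\mathfrak u_k\sim e^{-ikU}$ at null infinity. Let $\vartheta$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. Take $h\in\mathcal D$ and a late wall time $s$. Regard $u$ as a function of $U$ through the wall time, and define

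$$\begin{gathered}\vartheta(U-U(s))\,h(u-u(s))=\int\hat g(k)e^{-ikU}\frac{dk}{2\pi},\qquad \Psi=\vartheta(U-U(s))\int_1^\infty\hat g(k)\,\mathfrak u_k\,\frac{dk}{2\pi},\\ c_s(h)=A_{2s}(\Psi),\qquad \mathcal N_s(h)=\langle c_s(h)^\dagger c_s(h)\rangle .\end{gathered} \tag{12}$$

At $t=2s$ the shell $\Psi$ lies far outside $\Sigma$, so $c_s(h)$ is an observable of the comoving observers. We shall see that $[c_s,c_s^\dagger]=(h,h)$ up to terms smaller than any power of $1/s$. For $(h,h)=1$, therefore, $\mathcal N_s(h)$ is the mean number of particles in this mode.

Writing the profile as a function of $u$ removes the slow drift of the Doppler factor. Packets of fixed comoving frequency are treated in section 4.2.

#### 2.2.3 The two steps

First we trace $\Psi$ back to $t_0$, through every reflection at $\Sigma$ and at the curvature barrier. Then we evaluate the resulting data with (C1)–(C3).

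From now on, $\beta$ in an error term means $\beta(s)\asymp s^{-1/3}$. *Negligible* means $O(\beta^N)$ for every $N$. The constant $p$ may change from line to line but never depends on $N$. All estimates are uniform for $h$ in bounded subsets of $\mathcal D$.

## 3 Massless scalar field in the SCU

### 3.1 Classical mode functions

#### 3.1.1 Preparations

A *packet at $s$* is a formal series $\sum_{n\ge0}\beta(s)^nh^{[n]}(y)$, with $h^{[n]}\in\mathcal D$ and $y=t-s$. The space $\mathcal D$ is stable under multiplication by $y$, under $\partial_y^{\pm1}$, and under smooth functions of $\Omega$. Hence two further operations take packets to packets.

- *Multiplication by an analytic function of $\beta(t)$.* We replace the function by its Taylor series in $y$. By (3), each power of $y$ brings a factor $\beta^3$.
- *Change of label.* Each of $u-u(s)$, $v-v(s)$, $a(s)(U-U(s))$ and $a(s)(V-V(s))$ is a series $y'=y+O(\beta)$ whose coefficients are polynomials in $y$. We replace $h(y')$ by $\sum_n(y'-y)^n\partial_y^nh(y)/n!$.

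By Taylor's formula, truncating at order $N$ makes an error $O(\beta^N)$ in every Schwartz seminorm on $|y|\le s/2$. Outside this interval all terms are negligible. An identity between packets therefore holds between their truncations up to $O(\beta^N)$.

Let $\mathcal A$ be the algebra of series $\sum_{n\ge n_0}\gamma_n(\beta)D^{-n}$, where the $\gamma_n$ are power series whose order of vanishing tends to infinity. Products are formed by the Leibniz rule, and the adjoint $*$ is taken in $L^2(dt)$. This algebra acts on packets, and its elements of the form $1+O(\beta)$ are invertible.

Let $\Omega=i\partial_u$ and let $S(\Omega)$ be smooth. From $[S,u]=iS'$ and Taylor expansion,

$$[S,O(\beta^n)]=O(\beta^{n+3}),\qquad [S,\beta^n]=i(\partial_u\beta^n)S'+O(\beta^{n+6}), \tag{13}$$

where $O(\beta^n)$ on the left is any element of $\mathcal A$ of that order.

#### 3.1.2 Out-going and in-going waves

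**BH-side.** The radial equation $-\partial_{R_*}^2\varphi+fQ\varphi=\Omega^2\varphi$ has the scattering solution

$$\varphi_\Omega=\mathsf t\,e^{i\Omega R_*}m_1=e^{i\Omega R_*}m_\infty+\mathsf r\,e^{-i\Omega R_*}\bar m_\infty . \tag{14}$$

The greybody factor is $\Gamma=|\mathsf t|^2=1-|\mathsf r|^2$. The function $m_1=1+O(f)$ is smooth in $(R,\Omega)$ up to $R=1$. At large $R$,

$$m_\infty\sim\sum_nd_n(R)(-i\Omega)^{-n},\qquad d_0=1,\qquad 2d_{n+1}'=(fd_n')'-Qd_n . \tag{15}$$

The $d_n=O(R^{-n})$ are polynomials in $1/R$, and $d_1=L/2R+1/4R^2$. These are the standard expansions at a regular and at an irregular singular point [10]. They are uniform on $I$ and may be differentiated in $R$ and $\Omega$, as one sees from the Volterra equation for the remainder.

For $g\in\mathcal D$ we obtain the exact solution

$$\psi^{\rm B}=\int\hat g(\Omega)\,e^{-i\Omega(T-u(s))}\varphi_\Omega\,\frac{d\Omega}{2\pi}. \tag{16}$$

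At large $R$ it is the sum of an out-going wave $\sum d_n\partial_u^{-n}g(u-u(s))$ and an in-going wave $\sum d_n(-\partial_v)^{-n}(\mathsf rg)(v-u(s))$. At bounded $R$ it is $(\mathsf tg)(u-u(s))$ plus $f$ times a function that decreases rapidly in $u-u(s)$.

**FRW-side.** The out-going and in-going progressing waves [11] are

$$\psi^+=\sum_nb_n^+\,\partial_U^{-n}g(U),\qquad \psi^-=\sum_nb_n^-\,\partial_V^{-n}g(V),\qquad b_n^\pm=\sum_{n_1+n_2=n}\frac{\alpha_{n_1}(-q)\,\alpha_{n_2}(L)}{\eta^{n_1}(\mp\chi)^{n_2}}, \tag{17}$$

with $\alpha_0=1$ and $\alpha_{n+1}(\lambda)=\alpha_n(\lambda)\,[n(n+1)-\lambda]/(2n+2)$. In particular $b_1^+=\frac12(L/\chi+q/\eta)$. These are products of two Hankel expansions.

If $g$ is a packet, each antiderivative gains a factor $1/a(s)=\beta^2$. The first $N$ terms therefore solve (4) up to $O(\beta^{2N-2})$, uniformly in $\eta\ge\eta_0$ and $\chi\ge1$. For the same reason, $\psi^+$ with profile $h(u-u(s))$ is the asymptotic expansion of $\Psi$.

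#### 3.1.3 Junction at $\Sigma$

For each of the four families, the traces on $\Sigma$ have the form $\psi=Jg$ and $e_1\psi=\Lambda Jg$, with $J,\Lambda\in\mathcal A$ and $J=1+O(\beta^2)$. We label them by the side, B or F, and by $+$ for out-going or $-$ for in-going. From (3), (15) and (17),

$$J_{\rm B}^+=1+\tfrac12L\beta^2\,\partial_u^{-1}+O(\beta^4),\qquad J_{\rm F}^+=1+\tfrac12\big(L+\tfrac12q\beta\big)(1+\beta)\beta^2\,\partial_u^{-1}+O(\beta^4). \tag{18}$$

**Lemma 1.** *On either side,*

1. $\Lambda^-=(\Lambda^+)^*$;
2. $(J^+)^*(\Lambda^+-\Lambda^-)J^+=-2D$;
3. $\Lambda^\pm=\mp D+O(\beta^4)$.

*Moreover $\Lambda^\pm_{\rm F}-\Lambda^\pm_{\rm B}=\mp\frac12\Delta\,D^{-1}+O(\beta^8)$.*

The proof is in appendix A. Items 1 and 2 say that the Klein–Gordon flux of an out-going wave through $\Sigma$ equals $(g,g)$. Current conservation between $\Sigma$ and $t=2s$ then gives the normalization of $c_s$ claimed after (12).

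Define

$$\rho=\frac{\Delta}{4\Omega^2}=\frac{3(2\xi-1)H^2}{8\,\Omega^2},\qquad \mu=\ell(\ell+1)+6\xi-1 .$$

**The last crossing.** An out-going FRW wave with profile $h$ comes from two waves incident on $\Sigma$. One is an out-going BH wave with profile $\mathcal Th$. The other is an in-going FRW wave with trace $\mathcal R_0J_{\rm F}^+h$. The two junction conditions are

$$J_{\rm B}^+\mathcal T=(1+\mathcal R_0)J_{\rm F}^+,\qquad \Lambda_{\rm B}^+(1+\mathcal R_0)=\Lambda_{\rm F}^++\Lambda_{\rm F}^-\mathcal R_0 . \tag{19}$$

By Lemma 1,

$$\mathcal R_0=(\Lambda_{\rm F}^--\Lambda_{\rm B}^+)^{-1}(\Lambda_{\rm B}^+-\Lambda_{\rm F}^+)=-\rho+O(\beta^7).$$

With (18) this gives

$$\mathcal T=1+\tfrac12\mu\beta^3\,\partial_u^{-1}+O(\beta^4). \tag{20}$$

Multiply the second equation of (19) on the left by $(1+\mathcal R_0)^*$ and subtract the adjoint. By item 1 of Lemma 1 the terms linear in $\mathcal R_0$ cancel on the right, leaving

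$$(1+\mathcal R_0)^*(\Lambda_{\rm B}^+-\Lambda_{\rm B}^-)(1+\mathcal R_0)=(\Lambda_{\rm F}^+-\Lambda_{\rm F}^-)-\mathcal R_0^*(\Lambda_{\rm F}^+-\Lambda_{\rm F}^-)\mathcal R_0 .$$

Place this between $(J_{\rm F}^+)^*$ and $J_{\rm F}^+$ and use items 2 and 3. With $\mathcal T^\dagger=D^{-1}\mathcal T^*D$, the adjoint for the product (11), we obtain

$$\mathcal T^\dagger\mathcal T=1-\rho^2+O(\beta^{13}). \tag{21}$$

**Earlier crossings.** An in-going BH wave with profile $g$ comes from an out-going BH wave with profile $\mathcal Rg$ and an in-going FRW wave with trace $(J_{\rm B}^-+J_{\rm B}^+\mathcal R)g$. Continuity of the normal derivative gives

$$\mathcal R=(J_{\rm B}^+)^{-1}(\Lambda_{\rm B}^+-\Lambda_{\rm F}^-)^{-1}(\Lambda_{\rm F}^--\Lambda_{\rm B}^-)J_{\rm B}^-=\rho+O(\beta^7). \tag{22}$$

#### 3.1.4 Tracing the observable backwards

The in-going part of (16) crosses $\Sigma$ at the wall time where $v=u(s)$. We therefore define

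$$s_0=s,\quad v(s_{j+1})=u(s_j),\qquad h_0=\mathcal Th,\quad h_{j+1}=\mathcal R\,\mathsf r\,h_j . \tag{23}$$

Here $h_j$ is a packet at $s_j$, written in the variable $u-u(s_j)$. For fixed $j$,

$$s_j-s_{j+1}=2a(s)\,(1+O(\beta)),\qquad \beta(s_j)=\beta(s)\,(1+O(\beta)),\qquad h_j=O(\beta^{6j}).$$

Fix $N$. Expand each profile in the label natural to its wave, and truncate all series at order $N$. Let $\psi_j^{\rm B}$ be the solution (16) built from $h_j$ at $s_j$. Let $\psi_j^-$ be the in-going FRW wave that arrives at $s_j$. Let $\theta$ be smooth, equal to $1$ below $3/2$ and to $0$ above $7/4$. Put

$$\psi=\begin{cases}\theta(u/s)\sum_{j<N}\psi_j^{\rm B}&\text{in the BH-side},\\[2pt] \vartheta(U-U(s))\,\psi^++\sum_{j\le N}\vartheta(V-V(s_j))\,\psi_j^-&\text{in the FRW-side}.\end{cases} \tag{24}$$

This function has three properties for $t_0\le t\le2s$.

1. *It solves the equation up to $O(\beta^{N-p})$ on each side.* Each cutoff varies only where its wave is negligible. Near the horizon the cutoff term is $-4f^{-1}(\partial_u\theta)\,\partial_v\psi^{\rm B}_j$, and $\partial_v\psi_j^{\rm B}$ carries a compensating factor $f$.

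2. *The jumps $[\psi]$ and $[e_1\psi]$ at $\Sigma$ are $O(\beta^{N-p})$, together with their $t$-derivatives.* For $|t-s_j|\le1/\beta$ this follows from (19) and (22). Elsewhere every trace is negligible. We remove the jumps by subtracting $\vartheta(R-a)\big([\psi]+(R-a)[e_1\psi]\big)$ in the FRW-side. This preserves property 1.

3. *At $t=2s$ its data agree with those of $\Psi$ up to $O(\beta^{N-p})$.* On that slice $u\ge2s-O(s^{2/3})$ throughout the BH-side, so $\theta$ vanishes there. The in-going FRW waves vanish there as well.

### 3.2 The quantum field on the initial slice

#### 3.2.1 Control of the errors

Let $\mathcal K_s$ be the part of $t_0\le t\le2s$ in which $u\le3s$ in the BH-side and $V\le s$ in the FRW-side. For large $s$ it contains the causal past of each of its points, down to $t_0$. Put

$$E(t)=\int\big(|\partial_t\psi|^2+f|\partial_R\psi|^2+|\psi|^2\big)\,dR .$$

**Lemma 2.** *For data and sources supported in $\mathcal K_s$,*

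$$\|A_t(\psi)\|\le Cs^pE(t)^{1/2},\qquad \|\Phi(\jmath)\|\le Cs^p\sup_t\|\jmath(t)\|_{L^2(dR)} .$$

The proof is in appendix B. Together with (7) and the three properties above, it gives

$$\|c_s(h)-A_{t_0}(\psi)\|=O(\beta^{N-p}).$$

It remains to evaluate the data of (24) at $t_0$.

#### 3.2.2 The in-going waves

Let $\psi_j=\vartheta(V-V(s_j))\psi_j^-$. Let $\theta_0(\eta)$ fall from $1$ to $0$ inside the slab of (C3). By (7),

$$A_{t_0}(\psi_j)=-i\,\Phi([P,\theta_0]\bar\psi_j)-i\,\Phi(\theta_0P\bar\psi_j).$$

The second term is $O(\beta^{N-p})$ by Lemma 2.

In the first term, insert the Fourier integral of the profile. We obtain finitely many integrals over $\Omega\in I$, with polynomially bounded weights, of operators $\Phi(\zeta e^{ik(\eta+\chi)})$. Here $k=\Omega\,a(s_j)\asymp\beta^{-2}$. The functions $\zeta$ have bounded derivatives and are supported at $X=O(\beta^{-1})$. By (C3) this term is negligible.

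Thus the in-going waves contribute nothing at any order. By the Cauchy–Schwarz inequality, neither do their correlations with the rest of the data.

#### 3.2.3 The wave at the horizon

Put $G(u)=\sum_{j<N}(\mathsf th_j)(u-u(s_j))$, and let $\tilde G$ be $G$ cut off smoothly to $s/2<u<7s/4$. On the slice $t_0$, the BH-side part of (24) differs from $\tilde G$ by data of negligible energy. Indeed, both are negligible for $u\le3s/4$, while $f=O(e^{-\kappa s/2})$ for $u\ge s/2$.

We now use the integral behind the Planck factor [1]. Suppose $\psi(x)=\tilde G(-\kappa^{-1}\ln x)$ for $x>0$, and $\psi=0$ otherwise. Let $\hat\psi(k)=\int e^{-ikx}\psi\,dx$. Then

$$\int_{\pm k<0}2|k|\,|\hat\psi|^2\frac{dk}{2\pi}=\int_{-\infty}^\infty\frac{\pm2\Omega}{e^{\pm2\pi\Omega/\kappa}-1}\,|\hat{\tilde G}|^2\frac{d\Omega}{2\pi}. \tag{25}$$

To see this, use $\int_0^\infty e^{-ikx}x^{i\lambda}dx=\Gamma_{\rm E}(1+i\lambda)(ik)^{-1-i\lambda}$ with $\lambda=\Omega/\kappa$, where $\Gamma_{\rm E}$ is Euler's function. Then apply Plancherel's formula in $\ln|k|$ and the identity $|\Gamma_{\rm E}(1+i\lambda)|^2=\pi\lambda/\sinh\pi\lambda$.

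For a function of $u$ alone, $\varpi=-\partial_x\psi$. The main term of (8) then has the weight $(\langle k\rangle-k)^2/2\langle k\rangle$. This is $2|k|+O(1)$ for $k<0$ and $O(1)$ for $k>0$. The error terms are bounded by a multiple of $\|\psi\|^2_{L^2(dx)}=O(e^{-\kappa s/2})$. Since $G-\tilde G$ is negligible in $H^1(du)$, we find

$$\|A_{t_0}(\tilde G)\|^2=\int_I\frac{2\Omega}{e^{2\pi\Omega/\kappa}-1}\,|\hat G|^2\,\frac{d\Omega}{2\pi}+\text{negligible}. \tag{26}$$

The polarized form of (26) holds for the same reasons. A cross term between different $j$ is the integral of a smooth compactly supported function against $e^{i\Omega(u(s_j)-u(s_{j'}))}$. Since $|u(s_j)-u(s_{j'})|\gtrsim\beta^{-2}$, it is negligible.

## 4 Hawking radiation in the SCU

### 4.1 Hawking radiation

Let

$$S(\Omega)=\frac{\Gamma(\Omega)}{e^{8\pi M\Omega}-1}$$

be Hawking's spectrum for the chosen partial wave. By (21), the operator

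$$\mathcal U=\mathcal T(\mathcal T^\dagger\mathcal T)^{-1/2}\in\mathcal A$$

is defined by a binomial series and preserves the product (11). It is the norm-preserving part of the classical transmission through $\Sigma$. It depends neither on the state nor on the amplitudes $\mathsf t$ and $\mathsf r$.

**Theorem.** *Let the state satisfy (C1)–(C3). Fix $\xi\in\mathbb R$, $\ell\ge0$ and $h,h'\in\mathcal D$. Let $H=H(s)$ and $\epsilon=2MH$. As $s\to\infty$ the following hold, with each formal series truncated at the order of the stated error.*

*(a) For every $K$, with the state-independent packets $h_j$ of (23),*

$$\mathcal N_s(h)=\sum_{j<K}(h_j,Sh_j)+O(\epsilon^{4K}). \tag{27}$$

*(b) The first correction to Hawking's spectrum is*

$$\mathcal N_s(h)=\Big(h,\Big[S+\frac{3\,[\ell(\ell+1)+6\xi-1]\,H^2}{4\Omega}\,\frac{dS}{d\Omega}\Big]h\Big)+O(\epsilon^{7/3}). \tag{28}$$

*(c) In the modes matched to the junction surface by $\mathcal U$,*

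$$\mathcal N_s(\mathcal U^{-1}h)=\Big(h,\,S\Big[1-\frac{9(1-2\xi)^2}{64}\frac{H^4}{\Omega^4}\,\Gamma\Big]h\Big)+O(\epsilon^{13/3}). \tag{29}$$

*(d) Modes separated by one round trip are correlated:*

$$\langle c_{s_1}(h')^\dagger c_s(h)\rangle=\Big(\frac{3(2\xi-1)H^2}{8\Omega^2}\,\mathsf r\,h,\ Sh'\Big)+O(\epsilon^{7/3}). \tag{30}$$

**Proof of (a).** Section 3.2 shows that $\|c_s(h)-A_{t_0}(\tilde G)\|=O(\beta^{N-p})$. By (26), $\|A_{t_0}(\tilde G)\|^2$ equals $\sum_{j<N}(h_j,Sh_j)$ up to negligible terms. Take $N>12K+p$ and use $h_j=O(\beta^{6j})$. $\square$

The other three statements are proved in the following subsections.

### 4.2 Temperature and frequency shift

**Proof of (b).** By (a) and (21),

$$\mathcal N_s(h)=(\mathcal Th,S\mathcal Th)+O(\beta^{12})=(h,Sh)+(\mathcal Th,[S,\mathcal T]h)+O(\beta^{12}).$$

We have $\partial_u^{-1}=i/\Omega$ and $\partial_u\beta^3=-\frac32\beta^6+O(\beta^7)$. Equations (13) and (20) therefore give

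$$[S,\mathcal T]=\frac{3\mu\beta^6}{4\Omega}\,S'+O(\beta^7).$$

Since $\mathcal T=1+O(\beta^3)$, this is (28). $\square$

To this order, (28) is Hawking's spectrum evaluated at $\Omega+3\mu H^2/4\Omega$. The shift arises because the phase $\mu H/2\Omega$ in (20) drifts with time.

Now take a packet of fixed comoving frequency. That is, replace $h(u-u(s))$ in (12) by

$$h\!\left(\frac{a(s)\,(U-U(s))}{1+\beta(s)}\right).$$

By (3), this profile is $h+O(\beta^3)$ as a packet in the variable $u-u(s)$. By Lemma 2 we may replace it by a high truncation, and (b) gives the occupation $(h,Sh)+O(\epsilon)$.

An observer who receives this packet at redshift $z$ from $\Sigma$ measures the frequency $\omega=\Omega/[(1+z)(1+\beta)]$. The observed spectrum is therefore

$$\frac{\Gamma\big((1+z)(1+\epsilon^{1/3})\,\omega\big)}{e^{\omega/T_{\rm obs}}-1}+O(\epsilon),\qquad T_{\rm obs}=\frac{1}{8\pi M\,(1+z)(1+\epsilon^{1/3})}, \tag{31}$$

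averaged over the packet.

### 4.3 Suppression at fourth order

**Proof of (c).** By (21), $\mathcal T=\mathcal U(1-\frac12\rho^2)+O(\beta^{13})$. Also $\mathcal U=1+O(\beta^3)$. For the profile $\mathcal U^{-1}h$, the first two terms of (27) are therefore

$$(h_0,Sh_0)=(h,S(1-\rho^2)h)+O(\beta^{13}),\qquad (h_1,Sh_1)=(h,\rho^2(1-\Gamma)Sh)+O(\beta^{13}).$$

The second uses (22) and $|\mathsf r|^2=1-\Gamma$. The remaining terms are $O(\beta^{24})$. The sum is (29). $\square$

The junction surface sends back a fraction $\rho^2$ of the quanta. The curvature barrier returns a fraction $1-\Gamma$ of these, and the hole absorbs the rest. The net term is never positive, and it vanishes identically only for $\xi=1/2$.

### 4.4 Echoes

**Proof of (d).** The chain (23) started at $s_1$ passes through the same times $s_1,s_2,\dots$ as the chain started at $s$. In the polarized form of (26), only packets attached to the same time contribute. At $s_1$ these are

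$$h_1=\rho\,\mathsf r\,h+O(\beta^7)\qquad\text{and}\qquad \mathcal Th'=h'+O(\beta^3).$$

The earlier times contribute $O(\beta^{18})$. This gives (30). $\square$

The delay is $s-s_1=4M\epsilon^{-2/3}\,(1+O(\epsilon^{1/3}))$, about twice the radius of $\Sigma$. For a stationary flux with spectrum $S$, the correlation at this delay is negligible. In the SCU, for a narrow band and suitably matched unit profiles, its magnitude is $|\rho|\sqrt{1-\Gamma}\,S$. This is of order $H^2$ for both minimal and conformal coupling.

## 5 Summary and discussion

### 5.1 Summary

We have derived the late-time Hawking radiation of the four dimensional flat SCU to all orders in $2MH$, for each partial wave and each compact frequency band. The three obstacles named in [3] are resolved as follows.

- The initial state drops out at every order, provided it satisfies (C1)–(C3).
- The reflection at $\Sigma$ has amplitude $\rho\propto H^2$. It produces the echo (30) and the suppression (29).
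- The cosmological particle creation contributes nothing at any order in a fixed band, because the relevant waves had very high comoving frequency on the initial slice.

### 5.2 Discussions

The enhancement and the damped oscillation found in the two dimensional models of [3] do not appear in this solution in the regime covered here. The spectrum tends to Hawking's, and the leading effect of the expansion is to lower the temperature.

Equation (31) supports, partial wave by partial wave, the leading factor $(1+\epsilon^{1/3})^{-2}$ that [4] expected for the four dimensional power. One factor reduces the energy of each quantum and the other reduces the rate of arrival. The order $\epsilon^2$ term of [4] comes from the two dimensional stress tensor. Our order $\epsilon^2$ term is a different one, and it depends on $\ell$ and $\xi$. The echo (30) is the quantum counterpart of the classical echoes seen in [5]. It cannot occur for the two dimensional field of [3, 4], which is not reflected at all.

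Our estimates are not uniform as $\ell\to\infty$ or as the band approaches zero frequency. We therefore make no claim about the total luminosity or the renormalized stress tensor. We have not treated spatial curvature, a cosmological constant, or back reaction.

## Appendix A: Junction operators

We prove Lemma 1 by factorizing the wave operator, as in the theory of absorbing boundary conditions [12].

Consider the Schwarzschild exterior and the FRW spacetime separately, each with $\Sigma$ drawn in it. Label a point by the wall times $t_-=\tau-w$ and $t_+=\tau+w$ of the out-going and in-going rays through it. On $\Sigma$ we have $w=0$, $\partial_\tau=D$ and $\partial_w=e_1$. The field equation becomes $(\partial_\tau^2-\partial_w^2+W)\psi=0$, where, with $\beta_\pm=\beta(t_\pm)$,

$$W_{\rm B}=\frac{fQ}{(1+\beta_-)(1-\beta_+)},\qquad W_{\rm F}=\beta_-^2\beta_+^2\Big(\frac L{\chi^2}+\frac q{\eta^2}\Big).$$

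We work with formal series in $\partial^{-1}$, where $\partial=\partial_\tau$, whose coefficients depend on $(\tau,w)$. Subscripts $w$ and $\tau$ denote derivatives of the coefficients.

**Item 1.** An out-going wave has the form $\mathcal B\,g(\tau-w)$, with $\mathcal B=1+O(\partial^{-1})$ and $\mathcal B|_{w=0}=J^+$. It obeys $\partial_w\psi=\Lambda\psi$, where

$$\Lambda=(\mathcal B_w-\mathcal B\partial)\mathcal B^{-1}=-\partial+\sum_{n\ge1}\lambda_n\partial^{-n}.$$

The field equation gives

$$\Lambda_w+\Lambda^2=\partial^2+W. \tag{32}$$

Comparing coefficients determines the $\lambda_n$ one after another:

$$\lambda_1=-\tfrac12W,\qquad\lambda_2=-\tfrac14(W_w-W_\tau),\qquad\dots$$

If $W$ has weight 2 and each derivative has weight 1, then $\lambda_n$ is a differential polynomial in $W$ of weight $n+1$.

In the same way, the in-going operator is the unique solution of (32) with leading term $+\partial$. Since $W$ is real, $\Lambda^*$ is such a solution. This proves item 1.

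**Item 2.** Put $\Theta=\mathcal B^*(\Lambda-\Lambda^*)\mathcal B$. Using $\mathcal B_w=\Lambda\mathcal B+\mathcal B\partial$, together with (32) and its adjoint,

$$\Theta_w=\mathcal B^*\big[\Lambda_w+\Lambda^2-\Lambda^*_w-\Lambda^{*2}\big]\mathcal B-[\partial,\Theta]=-\Theta_\tau .$$

So the coefficients of $\Theta$ are constant along out-going rays. By (15) and (17), the coefficients of $\mathcal B-1$ and all their derivatives tend to zero along these rays. Hence $\Theta=-2\partial$, which is item 2.

**Item 3 and the difference.** From (3),

$$\frac{\partial R}{\partial t_\pm}=\frac{\pm f}{2(1\mp\beta_\pm)}\ \ \text{(BH)},\qquad \frac{\partial\eta}{\partial t_\pm}=\pm\frac{\partial\chi}{\partial t_\pm}=\frac{\beta_\pm^2}2\ \ \text{(FRW)},\qquad \frac{d\beta_\pm}{dt_\pm}=-\frac{\beta_\pm^4}2 .$$

On $\Sigma$, therefore, any $n$-th derivative of $W$ is $O(\beta^{4+2n})$. It follows that $\lambda_n=O(\beta^{2n+2})$, which gives item 3.

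Also on $\Sigma$ we have $W_{\rm F}-W_{\rm B}=\Delta$ and $\partial_\tau\Delta=O(\beta^9)$. The normal derivative $\partial_wW$ equals $-2L\beta^6+O(\beta^8)$ on both sides. So $\lambda_1$ differs between the two sides by $-\Delta/2$, and every other $\lambda_n$ differs by $O(\beta^8)$. This proves the last claim for $\Lambda^+$. Taking adjoints proves it for $\Lambda^-$. $\square$

## Appendix B: Backward energy estimate

We prove Lemma 2.

**Energy growth.** Let $Z=\partial_t+\gamma\,\partial_R$ with $\gamma=HR\,\zeta(R/a)$. Here $\zeta$ rises smoothly from $0$ at $1/2$ to $1$ at $1$. For $R\le a/2$, $Z$ is the Killing field. In the FRW-side it is $e_0$. In between, $Z=e_0+(\gamma-\sigma)e_1$ with $|\gamma-\sigma|\le1/2$.

For $R\ge a/2$ we may use (6). There $\mathcal L_Z\,dt=0$ and

$$\mathcal L_Z(dR-\sigma dt)=\gamma_R\,(dR-\sigma dt)+(\gamma_t+\sigma\gamma_R-\sigma_t-\gamma\sigma_R)\,dt .$$

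Both coefficients are $O(H)=O(1/t)$, and the second vanishes in the FRW-side. There is no surface term, because $\sigma$ and $\gamma$ are Lipschitz across $\Sigma$.

Put $Q_0=L/R^2+1/R^3+1/t^2$. Then $|Q-Q_0|\le C/t^2$ and $|ZQ_0|\le CQ_0/t$. Contract $Z$ with the stress tensor of the operator $\Box_2-Q_0$, and let $\mathcal E(t)$ be the flux of this current through the slice. It is uniformly comparable to

$$\int\big(|Z\psi|^2+f|\partial_R\psi|^2+Q_0|\psi|^2\big)\,dR .$$

Functions supported in $\mathcal K_s$ vanish near the horizon, so there is no horizon flux. The energy identity gives

$$\Big|\frac{d}{dt}\mathcal E^{1/2}\Big|\le\frac Ct\,\mathcal E^{1/2}+C\|P\psi\|_{L^2(dR)} .$$

In $\mathcal K_s$, the energies $\mathcal E$ and $E$ are comparable up to fixed powers of $s$. Gronwall's inequality therefore yields

$$E(t_0)^{1/2}\le Cs^p\Big(E(t)^{1/2}+\sup\|P\psi\|_{L^2(dR)}\Big),\qquad t_0\le t\le2s. \tag{33}$$

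**The initial slice.** Split the data at $t_0$ by a fixed cutoff into a part in $x>x_1/2$ and a part in $x<x_1$. We may assume that $R\le3/2$ for $x\le x_1$. The first part is bounded by (C2). For the second, (C1) gives

$$\|A_{t_0}(\psi)\|\le C\big(\|\psi\|_{H^{1/2}}+\|\varpi+\partial_x\psi\|_{L^2}\big).$$

Near the horizon $e_0+e_1=\partial_t+O(f)\partial_R$, so the last norm is at most $CE^{1/2}$.

Both weights on the right of (25) are at most $C(1+|\Omega|)$. Hence $\|\psi\|_{H^{1/2}(dx)}\le C\|\psi\|_{H^1(du)}$. Along the slice,

$$\int|d\psi/du|^2du\le C\int f|\partial_R\psi|^2dR\le CE .$$

The support has length $O(s)$ in $u$, so Poincaré's inequality gives $\|\psi\|_{L^2(du)}\le CsE^{1/2}$. Altogether,

$$\|A_{t_0}(\psi)\|\le Cs^pE(t_0)^{1/2}.$$

**Conclusion.** For data at time $t$, solve $P\psi=0$ backwards and use (7) and (33). For a source, solve $P\bar\psi=\jmath$ backwards from zero data at $2s$ and use the same two formulas. In both cases the solution stays in $\mathcal K_s$. $\square$

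## Appendix C: The class of states

**Condition (C1).** Suppose the state is Hadamard near the sphere $t=t_0$, $R=1$. By the wave front set form of this condition [13], integration against $Y_{\ell m}$ leaves a two dimensional Hadamard two-point function. In conformally flat coordinates, that function is $-(4\pi)^{-1}(1+O(\varsigma))\ln\varsigma$ plus a smooth term, where $\varsigma$ is the squared interval with the usual $i0$ prescription.

Compare it with the flat vacuum of unit mass, which gives the main term of (8). The field–field, field–momentum and momentum–momentum covariances differ by kernels of type $y^2\ln|y|$, $y\ln|y|$ and $\ln|y|$, with $y=x-x'$ and smooth coefficients. These are operators of orders $-3$, $-2$ and $-1$. The difference is therefore a bounded form on $L^2\times H^{-1}$, which is (C1).

**Condition (C3).** For fixed $X$, (10) is part of the Hadamard condition in its vector-valued form [14]. The only additional demand is polynomial uniformity in $X$. This holds if the state agrees far away with a spatially homogeneous Hadamard state, such as a thermal background. One cuts the shell into $O(X^2)$ unit cells and uses translation invariance.

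**Existence.** We use the deformation argument of [15]. Near the slice $t_0$, choose coordinates in which the slice is $\tau=0$ and (4) reads $(\partial_\tau^2-\partial_w^2+W)\Phi=0$. Choose them to equal $(\eta-\eta_0,\chi)$ far away. Then $W$ is bounded, and away from $\Sigma$ it is smooth with bounded derivatives.

Extend $W$ to the whole line, and deform it smoothly in $\tau<0$ to the constant $1$ for $\tau\le-\delta$. Take the vacuum in $\tau\le-\delta$ and evolve it to $\tau=0$. The ordinary energy inequality gives (C2).

For small $\delta$, the jump of $W$ influences neither a neighbourhood of the horizon nor the far region. The Hadamard property propagates into both. This gives (C1). It also gives (C3), with constants independent of $X$, because the derivatives of $W$ are uniformly bounded. Doing this for each $(\ell,m)$ gives a state for all partial waves.
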